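\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Simple Proofs for Realizing Graphs as Euclidean $k$NN-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed graph $G$ with $n$ vertices, all of out-degree $k$, is $k$NN-realizable in $\R^d$ if its vertices can be placed at distinct points so that each vertex points exactly to the $k$ vertices nearest to it. Schibler, Suri and Xue (2025) gave an approximation scheme for finding such a placement in any fixed dimension, and an exact algorithm on the line. We give short, elementary proofs of both results, in a slightly stronger form:
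\begin{itemize}
\item In $f(k,d,\eps)\cdot n$ time, one can find a placement in $\R^d$ that preserves a $1-\eps$ fraction of the edges, or conclude that $G$ is not realizable. The proof needs no separator theorem and no balanced-cut algorithm.
\item On the line, realizability can be decided in $O(kn)$ time, and a realization can be found with $O(n^2)$ arithmetic operations. The proof needs no linear programming and no duality.
\end{itemize}
\end{abstract}

\section{Introduction}

The \emph{$k$NN-graph} of a finite set $P\subset\R^d$ has an edge from each point of $P$ to each of the $k$ other points nearest to it. The \emph{$k$NN-realization problem} goes in the opposite direction: given an abstract directed graph, find a point set whose $k$NN-graph it is, or determine that there is none.

Such inverse problems have been studied for several proximity graphs, including minimum spanning trees~\cite{MS}, relative neighborhood and Gabriel graphs~\cite{BLL}, and recently farthest-neighbor graphs~\cite{far}. For nearest neighbors, Eades and Whitesides~\cite{EW} proved NP-hardness when $k=1$ and $d=2$.

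The closest work to ours is that of Schibler, Suri and Xue~\cite{SSX}, who proved two algorithmic theorems. The first is an approximation scheme in $\R^d$ that runs in $f(k,d,\eps)\cdot n^{1+\alpha}$ time for any fixed $\alpha>0$. It extends the separator theorem of Miller et al.~\cite{MTTV} to subgraphs, and splits the input recursively with the balanced-cut algorithm of Chuzhoy et al.~\cite{CGL}. The second decides realizability in $\R^1$ in $O(kn)$ time and finds a realization in $O(n^{2.5}\,\mathsf{poly}(\log n))$ time. There the vertices are ordered by three separate procedures. A linear program for the coordinates is then shown to be feasible by an induction on the dual certificates of Farkas' lemma, and is solved by the algorithm of Lee and Sidford~\cite{LS}. We know of no other proof of either theorem.

\subsection{Main results}

We reprove both theorems, without using any result of~\cite{SSX}.

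\begin{enumerate}
\item A $(1-\eps)$-approximate realization in $\R^d$ can be computed, or realizability refuted, in $f(k,d,\eps)\cdot n$ time (Theorem~\ref{thm:approx}). Balanced cuts turn out to be unnecessary. A realizable graph always has a piece of \emph{bounded} size with few boundary edges, and such pieces can be found by local exhaustive search and removed one at a time.

\item Realizability in $\R^1$ can be decided in $O(kn)$ time, and a realization can be computed with $O(n^2)$ arithmetic operations (Theorem~\ref{thm:line}). The vertex ordering comes from running one greedy sweep twice and sorting. The coordinates come from a system of averaging \emph{equations}, whose solution is automatically increasing.
\end{enumerate}

The only outside results we use are Tarski's decision procedure, applied to graphs of bounded size, and standard algorithms for solving a nonsingular linear system.

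Several ideas are borrowed. From~\cite{SSX} we keep the plan of realizing small parts separately and placing them far apart. The condition that characterizes feasible orderings on the line is also theirs, as is the idea of ordering vertices by overlaps of out-neighborhoods and by the two ends of in-neighborhoods. Lemma~\ref{lem:packing} is a variant of the ply bound of~\cite{MTTV}, proved by the radial projection familiar from the Besicovitch covering theorem~\cite{FL}. Lemma~\ref{lem:piece} adapts the smallest-ball argument of Har-Peled~\cite{HP}; see also Smith and Wormald~\cite{SW}. Repeated removal of small sets with small boundary was used by Hassidim et al.~\cite{HKNO}. Our sweep is the maximum cardinality search of Tarjan and Yannakakis~\cite{TY}, and a preliminary search for an end is familiar from unit interval graph recognition~\cite{CKNOS}. Finally, Lemma~\ref{lem:coordinates} is in the spirit of Tutte's barycentric drawings~\cite{Tutte} and of the zero-drift coordinates of Deroin et al.~\cite{DKNP}.

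\subsection{Basic definitions}

Graphs are directed and have no loops or parallel edges. The words \emph{connected} and \emph{component} refer to the underlying undirected graph. A graph $G=(V,E)$ is \emph{$k$-regular} if all out-degrees equal $k\ge1$. We write $\Out[v]$ for the set formed by $v$ and its out-neighbors, and $\In[v]=\{u: v\in\Out[u]\}$. A \emph{realization} of a graph, regular or not, is an injective map $\phi:V\to\R^d$ such that
\begin{equation}\label{eq:real}
\norm{\phi(u)-\phi(v)}<\norm{\phi(u)-\phi(w)}\qquad\text{whenever } v\in\Out[u] \text{ and } w\notin\Out[u].
\end{equation}
For a $k$-regular graph this is a \emph{$k$NN-realization}. A realization of $G$ restricts to a realization of every induced subgraph $G[S]$.

We write $B(x,R)$ for the closed ball with center $x$ and radius $R$. Any ball of radius $R$ in $\R^d$ can be covered by at most $(1+2R/\rho)^d$ balls of radius $\rho$. To see this, take as centers a maximal subset with pairwise distances greater than $\rho$, and compare volumes.

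\section{Approximate $k$NN-realization in $\R^d$}

We use the same measure of quality as~\cite{SSX}.

\begin{definition}
Let $G=(V,E)$ be $k$-regular. A map $\phi:V\to\R^d$ \emph{preserves} the edge $(u,v)$ if at most $k$ vertices $w\ne u$ satisfy $\norm{\phi(u)-\phi(w)}\le\norm{\phi(u)-\phi(v)}$. It is a \emph{$c$-approximate $k$NN-realization} if it preserves at least $c|E|$ edges.
\end{definition}

Section~\ref{sec:split} partitions $V$ into parts of bounded size with few edges between them, and Section~\ref{sec:assemble} realizes the parts. After decreasing $\eps$ if necessary, we may assume that $1/\eps$ is an integer. Put
\[
m=2\cdot 9^d/\eps,\qquad s=2(k+1)(18m)^d/\eps,\qquad M=9^d s .
\]
In this section, \emph{bounded} means at most a computable function of $k$, $d$ and $\eps$.

\subsection{Splitting the graph into small pieces}\label{sec:split}

In the next two lemmas $G$ is $k$-regular and realizable in $\R^d$, and we identify its vertices with their images under a fixed realization. The algorithm will not need to know this realization. Let $r(u)$ be the distance from $u$ to its farthest out-neighbor, and let $B_u=B(u,r(u))$. By~\eqref{eq:real}, the vertices in $B_u$ are exactly the $k+1$ vertices of $\Out[u]$.

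\begin{lemma}\label{lem:packing}
Let $0<\rho\le R$. A ball of radius $R$ meets at most $(k+1)(9R/\rho)^d$ of the balls $B_u$ with $r(u)\ge\rho$. In particular, $|\In[v]|\le 9^d(k+1)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Put the center of the ball at the origin. Each vertex $u$ to be counted satisfies $r(u)\ge\rho$ and $r(u)\ge\norm{u}-R$. Write $u=\lambda_u u'$ with $\lambda_u=\max\{1,\norm{u}/(2R)\}$, so that $u'\in B(0,2R)$. Cover $B(0,2R)$ by at most $(1+8R/\rho)^d\le(9R/\rho)^d$ balls of radius $\rho/2$, and group the vertices $u$ according to a covering ball that contains $u'$.

Let $u$ maximize $\lambda_u$ in its group. Every $w$ in that group satisfies
\[
\norm{u-w}=\norm{(\lambda_u-\lambda_w)u'+\lambda_w(u'-w')}\le(\lambda_u-\lambda_w)\norm{u'}+\lambda_w\rho .
\]
If $\lambda_u=1$, the right side equals $\rho\le r(u)$. Otherwise $\norm{u'}=2R$, and the right side equals $\norm{u}-\lambda_w(2R-\rho)\le\norm{u}-R\le r(u)$. So the whole group lies in $B_u$ and has at most $k+1$ members.

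For the last claim, apply the bound to $B(v,R)$ with $R=\rho=\min_u r(u)$.
\end{proof}

For $S\subseteq U\subseteq V$, let $e_U(S)$ be the number of edges between $S$ and $U\setminus S$, in either direction. We call a nonempty set $S$ a \emph{piece of $U$} if $G[S]$ is connected, $|S|\le M$, and $e_U(S)\le\eps k|S|$.

\begin{lemma}\label{lem:piece}
Every nonempty set $U\subseteq V$ has a piece.
\end{lemma}

\begin{proof}
We may ignore connectivity. Indeed, $e_U(S)$ and $|S|$ are both additive over the components of $G[S]$, so if $S$ satisfies the other two conditions, then so does one of its components.

If $|U|\le s$, take $S=U$. Otherwise let $B(x,R)$ be a smallest ball containing at least $s$ points of $U$. Then $R>0$, and every ball of radius $R/2$ contains fewer than $s$ points of $U$. Since $9^d$ such balls cover $B(x,2R)$, the latter contains at most $M$ points of $U$. Put $\rho=R/m$ and
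\[
S_i=U\cap B(x,R+i\rho)\qquad(0\le i<m),
\]
so that $s\le|S_i|\le M$. An edge of $G[U]$ \emph{crosses} $S_i$ if exactly one of its ends is in $S_i$.

An edge of length at most $\rho$ crosses at most one of the sets $S_i$, and if it does, its tail is in $B(x,2R)$. Hence some $S_i$ is crossed by at most $kM/m=\eps ks/2$ such edges.

If a longer edge $(u,v)$ crosses this $S_i$, then $r(u)>\rho$. Moreover $B_u$ contains both $u$ and $v$, so it meets $B(x,2R)$. By Lemma~\ref{lem:packing}, there are at most $(k+1)(18m)^d=\eps s/2$ such tails $u$, and thus at most $\eps ks/2$ such edges. Altogether $e_U(S_i)\le\eps ks\le\eps k|S_i|$.
\end{proof}

It remains to remove pieces until nothing is left.

\begin{lemma}\label{lem:partition}
Given a $k$-regular graph $G$ with $n$ vertices, in bounded time per vertex one can either partition $V$ into parts of size at most $M$ with at most $\eps kn$ edges between different parts, or conclude that $G$ is not realizable in $\R^d$.
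\end{lemma}

\begin{proof}
Reject $G$ if it violates the degree bound of Lemma~\ref{lem:packing}. Otherwise all degrees are bounded. The connected sets of size at most $M$ through a given vertex can then be listed in bounded time, by growing them one vertex at a time. So in bounded time we can find a piece of $U$ through that vertex, if one exists. Run Algorithm~\ref{alg:peel}.

\begin{algorithm}[ht]
\caption{\textsc{Peel}$(G)$}\label{alg:peel}
\begin{algorithmic}[1]
\State $U\gets V$, and $Q\gets$ a queue holding all vertices
\While{$Q$ is not empty}
  \State remove a vertex $v$ from $Q$
  \If{some piece $S$ of $U$ contains $v$}
    \State output $S$ as a part, and set $U\gets U\setminus S$
    \State for each edge between $S$ and $U$, add its end in $U$ to $Q$
  \EndIf
\EndWhile
\State \textbf{if} $U\neq\emptyset$ \textbf{then} reject
\end{algorithmic}
\end{algorithm}

When a part $S$ is removed, at most $\eps k|S|$ edges join it to the remaining vertices. These counts sum to at most $\eps kn$. This bounds the number of edges between parts, and shows that there are at most $n+\eps kn$ iterations.

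To justify rejection, we check that between iterations every piece of $U$ contains a vertex of $Q$. This holds initially, and discarding a vertex that lies in no piece does not affect it. Suppose that $S$ is removed, and let $S'$ be a piece of the new $U$. If $S'$ is adjacent to $S$, one of its vertices has just been added to $Q$. If not, $S'$ was already a piece before the removal, and its queued vertex is still in $Q$, because $v\notin S'$. Thus $U$ has no piece at the end. By Lemma~\ref{lem:piece}, either $U=\emptyset$ or $G$ is not realizable.
\end{proof}

\subsection{Computing the approximate realization}\label{sec:assemble}

We use Tarski's theorem~\cite{Tarski}: there is an algorithm that decides whether a finite system of polynomial inequalities with integer coefficients has a real solution.

\begin{theorem}\label{thm:approx}
There is a computable function $f$ with the following property. Given a $k$-regular directed graph $G$ with $n$ vertices and $\eps>0$, in $f(k,d,\eps)\cdot n$ time one can either compute a $(1-\eps)$-approximate $k$NN-realization of $G$ in $\R^d$, or conclude that $G$ is not $k$NN-realizable in $\R^d$.
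\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:partition}. For each part $S$, the realizations of $G[S]$ are the solutions of a system of strict quadratic inequalities. Decide by Tarski's theorem whether there is one, and reject $G$ if there is not. If there is one, then there is a rational one, because the inequalities are strict. After scaling and translating, its coordinates are nonnegative integers. We therefore find a realization by searching the grids $\{0,\dots,L\}^d$ for $L=1,2,\dots$. There are finitely many graphs on at most $M$ vertices, so the time per part and the largest $L$ needed are bounded.

For this largest $L$, translate the $i$-th part by $i(d+2)L$ along the first axis, and call the resulting map $\phi$. Distances within a part are at most $dL$, and distances between parts are at least $(d+1)L$.

Let $(u,v)$ be an edge inside a part $S$. Any $w\neq u$ with $\norm{\phi(u)-\phi(w)}\le\norm{\phi(u)-\phi(v)}$ lies in $S$, and is then an out-neighbor of $u$ by~\eqref{eq:real}. There are at most $k$ such vertices, so $(u,v)$ is preserved. Hence $\phi$ preserves all but at most $\eps kn=\eps|E|$ edges.
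\end{proof}

\section{$k$NN-realization in $\R^1$}

Let $G$ be $k$-regular with $n$ vertices, and put $q=n-k$. We call $\Out[u]$ the \emph{window} of $u$. An ordering $(v_1,\dots,v_n)$ of $V$ is a \emph{staircase} if there are integers $1\le p_1\le\dots\le p_n\le q$ with
\[
\Out[v_i]=\{v_{p_i},\dots,v_{p_i+k}\}\qquad\text{for all } i .
\]
Since $v_i\in\Out[v_i]$, this implies $p_i\le i\le p_i+k$. We will see that $G$ is realizable on the line exactly when it has a staircase. All the geometry we need is in the following observation.

\begin{observation}\label{obs:mid}
Let $x_1<\dots<x_n$ be real numbers. Put $\mu_j=(x_j+x_{j+k+1})/2$ for $1\le j<q$, and $\mu_0=-\infty$, $\mu_q=+\infty$. For $1\le p\le q$, the points $x_p,\dots,x_{p+k}$ are all strictly closer to $x_i$ than the remaining points if and only if $\mu_{p-1}<x_i<\mu_p$. Consequently, the left-to-right ordering of any realization of $G$ in $\R^1$ is a staircase.
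\end{observation}

\begin{proof}
Of two points, $x_i$ is closer to the one on its own side of their midpoint. Consider pairs with one point inside the block $x_p,\dots,x_{p+k}$ and one outside. When the outside point is to the left of the block, the largest midpoint is $\mu_{p-1}$. When it is to the right, the smallest midpoint is $\mu_p$. This proves the equivalence.

In a realization $v_i\mapsto x_i$, the window of $v_i$ consists of the vertices in an interval, so it has the form $\{v_{p_i},\dots,v_{p_i+k}\}$. Then $\mu_{p_i-1}<x_i<\mu_{p_i}$. As both $x_i$ and $\mu_j$ increase with their indices, the $p_i$ are nondecreasing.
\end{proof}

\subsection{Finding the vertex ordering}

\begin{lemma}\label{lem:order}
In $O(kn)$ time one can find a staircase of $G$ or conclude that there is none.
\end{lemma}

\begin{proof}
A given ordering can be tested in $O(kn)$ time by finding the first and last position of each window. So it suffices to compute an ordering that is a staircase whenever $G$ has one. Every window lies within a component. Hence a staircase of $G$ restricts to a staircase of each component, and staircases of the components can be concatenated. We may therefore assume that $G$ is connected.

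A \emph{sweep} from a window $W$ starts with $X=W$ and proceeds in rounds until $X=V$. Each round takes, among the windows not contained in $X$, one with the most vertices in $X$, and adds it to $X$. The chosen window always meets $X$: some edge joins $X$ to $V\setminus X$, and the window of its tail meets both sets. Algorithm~\ref{alg:order} uses two sweeps.

\begin{algorithm}[ht]
\caption{\textsc{Order}$(G)$}\label{alg:order}
\begin{algorithmic}[1]
\State sweep from any window, and let $W$ be the last window added ($W=V$ if $n=k+1$)
\State sweep from $W$, and let $t(u)$ be the number of rounds after which $\Out[u]\subseteq X$ first holds
\State for each $v$, set $a(v)\gets\min_{u\in\In[v]}t(u)$ and $b(v)\gets\max_{u\in\In[v]}t(u)$
\State \Return the vertices sorted by $t(v)+a(v)+b(v)$
\end{algorithmic}
\end{algorithm}

To implement a sweep, keep each vertex $u$ in a bucket indexed by $|\Out[u]\cap X|$. When $v$ enters $X$, move each $u\in\In[v]$ up by one bucket. There are $(k+1)n$ moves in total, and each of the at most $n$ rounds spends $O(k)$ further time scanning the buckets and the chosen window. The sorting keys are integers between $0$ and $3n$. So the algorithm takes $O(kn)$ time.

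Now suppose that $(v_1,\dots,v_n)$ is a staircase. During a sweep, $X$ is always a block of consecutive vertices, so $W$ contains $v_1$ or $v_n$. The reverse of a staircase is a staircase, so we may assume $W=\{v_1,\dots,v_{k+1}\}$. In the second sweep $X$ is then always a prefix. All windows have the same length, so each round chooses the leftmost window not contained in $X$, and $X$ then ends where that window ends. Thus $t$ numbers the distinct windows $0,1,2,\dots$ from left to right.

The windows containing $v_j$ are those that start at a position in $[j-k,j]$. They are consecutive in this numbering, so
\begin{equation}\label{eq:adj}
v\in\Out[u]\iff a(v)\le t(u)\le b(v).
\end{equation}
The same description shows that $a(v_j)$ and $b(v_j)$ are nondecreasing in $j$, as is $t(v_j)$. Therefore $t+a+b$ is nondecreasing along the staircase, and vertices with equal sums have equal triples $(t,a,b)$. It follows that in the output $(w_1,\dots,w_n)$, each $w_i$ has the same triple as $v_i$. By~\eqref{eq:adj}, $w_j\in\Out[w_i]$ if and only if $v_j\in\Out[v_i]$. So the output is a staircase.
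\end{proof}

\subsection{Computing the coordinates and deciding realizability}

Given a staircase, Observation~\ref{obs:mid} asks us to put each $v_i$ between the midpoints $\mu_{p_i-1}$ and $\mu_{p_i}$. The obstacle is that the midpoints depend on the points. We first pretend that $\mu_j=j$ and place the points accordingly. Then we stretch the line so that the image of $j$ really is the $j$-th midpoint.

\begin{lemma}\label{lem:coordinates}
If $G$ has a staircase, then it has a realization in $\R^1$. Given the staircase, the realization is obtained from a nonsingular system of fewer than $n$ linear equations, each involving at most five unknowns and having integer coefficients of magnitude $O(n)$.
\end{lemma}

\begin{proof}
Put $z_i=p_i-1+i/(n+1)$. Then $0<z_1<\dots<z_n<q$ and $p_i-1<z_i<p_i$. Since $p_j\le j$ and $p_{j+k+1}\ge j+1$, we have
\begin{equation}\label{eq:straddle}
z_j<j<z_{j+k+1}\qquad(1\le j<q).
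\end{equation}
Consider the functions $h:[0,q]\to\R$ that are affine between consecutive integers and have $h(0)=0$ and $h(q)=1$. We look for one that satisfies
\begin{equation}\label{eq:avg}
h(j)=\frac{h(z_j)+h(z_{j+k+1})}{2}\qquad(1\le j<q).
\end{equation}
A strictly increasing solution gives a realization. Indeed, the points $x_i=h(z_i)$ are increasing, their midpoints are $\mu_j=h(j)$ for $1\le j<q$, and $h(p_i-1)<x_i<h(p_i)$. So $v_i\mapsto x_i$ is a realization by Observation~\ref{obs:mid}.

\smallskip\noindent\emph{There is a nondecreasing solution.}
Let $Th$ be the function of the same kind whose value at each $j=1,\dots,q-1$ is the right side of~\eqref{eq:avg}. If $h\le h'$, then $Th\le Th'$. If $h$ is nondecreasing, then so is $Th$, because the $z_i$ are increasing. Start from the function $h_0$ that vanishes on $[0,q-1]$. Then $h_0\le Th_0\le T^2h_0\le\dots\le1$, and the limit $h$ is a nondecreasing solution.

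\smallskip\noindent\emph{This solution is strictly increasing.}
If not, let $[\alpha,\beta]$ be the leftmost maximal interval of positive length on which $h$ is constant. Its ends are integers.

If $\alpha=0$, then $h(\beta)=0$ and $\beta<q$. By~\eqref{eq:straddle} and maximality, $h(z_{\beta+k+1})>0$, which contradicts~\eqref{eq:avg} at $j=\beta$.

So $\alpha>0$, and $h$ is strictly increasing on $[0,\alpha]$. As $z_\alpha<\alpha$, we have $h(z_\alpha)<h(y)$ for every $y>z_\alpha$. If $\beta<q$, comparing~\eqref{eq:avg} at $j=\alpha$ and $j=\beta$ term by term gives $h(\alpha)<h(\beta)$. If $\beta=q$, then $h(z_\alpha)<1$, so~\eqref{eq:avg} gives $h(\alpha)<1=h(\beta)$. Both contradict $h(\alpha)=h(\beta)$.

\smallskip\noindent\emph{The solution is unique.}
The difference $g$ of two solutions satisfies~\eqref{eq:avg} and vanishes at $0$ and $q$. Suppose that it takes a positive value, and let $j$ be the rightmost point where it is largest. Then $j$ is an integer with $0<j<q$. We have $g(z_j)\le g(j)$, and $g(z_{j+k+1})<g(j)$ by~\eqref{eq:straddle}. This contradicts~\eqref{eq:avg}. The same argument applies to $-g$, so $g=0$.

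\smallskip
Finally, $(n+1)h(z_i)=(n+1-i)\,h(p_i-1)+i\,h(p_i)$. Multiplied by $2(n+1)$, the equations~\eqref{eq:avg} thus form a square system of the stated kind in $h(1),\dots,h(q-1)$. It has exactly one solution, so it is nonsingular.
\end{proof}

For example, let $k=2$ and $(p_1,\dots,p_6)=(1,1,2,3,3,4)$, which is the graph drawn in~\cite[Figure~1]{SSX}. The solution is $(h(1),h(2),h(3))=(126,146,300)/493$. Up to scaling, the resulting points are $63$, $126$, $471$, $819$, $896$, $1629$.

To bound the running time, we quote two facts about a nonsingular system $Ay=c$ with at most $n$ unknowns.
\begin{itemize}
\item[(a)] In exact arithmetic, the conjugate gradient method applied to $A^{\mathsf T}Ay=A^{\mathsf T}c$ finds $y$ in at most $n$ iterations. Each iteration uses a constant number of products of $A$ or $A^{\mathsf T}$ with a vector, and $O(n)$ other operations~\cite{HS}.
\item[(b)] If $A$ and $c$ have integer entries of $O(\log n)$ bits, then the rational vector $y$ can be computed deterministically with $O(n^{2.38})$ bit operations. This follows from the reduction to matrix multiplication in~\cite{BLS} and the algorithm of~\cite{CW}.
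\end{itemize}
Fact (b) is needed only if one prefers to count bit operations.

\begin{theorem}\label{thm:line}
Given a $k$-regular directed graph $G$ with $n$ vertices, one can decide in $O(kn)$ time whether $G$ is $k$NN-realizable in $\R^1$. If it is, a realization can be computed with $O(n^2)$ arithmetic operations, or with $O(n^{2.38})$ bit operations. In particular, $O(n^{2.5}\,\mathsf{poly}(\log n))$ time suffices in either model.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:mid} and Lemma~\ref{lem:coordinates}, $G$ is realizable if and only if it has a staircase. Lemma~\ref{lem:order} decides this, and finds one, in $O(kn)$ time, where $k<n$. The system of Lemma~\ref{lem:coordinates} has $O(n)$ nonzero coefficients of $O(\log n)$ bits each. It can therefore be solved with $O(n^2)$ arithmetic operations by (a), or with $O(n^{2.38})$ bit operations by (b). Computing the points $h(z_i)$ takes $O(n)$ more arithmetic operations, on rationals that have $O(n\log n)$ bits by Cramer's rule.
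\end{proof}

\section{Concluding remarks and extensions}

We have not tried to optimize the function $f$ in Theorem~\ref{thm:approx}. For fixed $k$ and $d$, the parts have $M=O(\eps^{-d-1})$ vertices. One can therefore realize them with Renegar's algorithm~\cite{Renegar}, as is done in~\cite{SSX}, and keep the dependence on $\eps$ exponential in a polynomial of $1/\eps$. If the out-neighbors of each vertex are ranked, the partition is unchanged, and the rankings within a part are simply added to its system of inequalities.

On the line, the $j$-th equation of~\eqref{eq:avg} involves only unknowns $h(i)$ with $|i-j|\le k+1$. Gaussian elimination for band matrices therefore finds a realization with $O(k^2n)$ arithmetic operations, which is linear for fixed $k$. We do not know whether $O(kn)$ operations suffice for all $k$.

\begin{thebibliography}{99}
\small

\bibitem{far}
O.~Aichholzer et al. Towards characterizing farthest neighbor graphs. arXiv:2612.14520, 2026.

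\bibitem{BLS}
S.~Birmpilis, G.~Labahn, and A.~Storjohann. Deterministic reduction of integer nonsingular linear system solving to matrix multiplication. In \emph{Proc.\ ISSAC}, 2019.

\bibitem{BLL}
P.~Bose, W.~Lenhart, and G.~Liotta. Characterizing proximity trees. \emph{Algorithmica}, 16:83--110, 1996.

\bibitem{CGL}
J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak. A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. In \emph{Proc.\ FOCS}, 2020.

\bibitem{CW}
D.~Coppersmith and S.~Winograd. Matrix multiplication via arithmetic progressions. \emph{J.\ Symbolic Comput.}, 9:251--280, 1990.

\bibitem{CKNOS}
D.~G. Corneil, H.~Kim, S.~Natarajan, S.~Olariu, and A.~P. Sprague. Simple linear time recognition of unit interval graphs. \emph{Inform.\ Process.\ Lett.}, 55:99--104, 1995.

\bibitem{DKNP}
B.~Deroin, V.~Kleptsyn, A.~Navas, and K.~Parwani. Symmetric random walks on $\mathrm{Homeo}^+(\mathbf R)$. \emph{Ann.\ Probab.}, 41(3B):2066--2089, 2013.

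\bibitem{EW}
P.~Eades and S.~Whitesides. The logic engine and the realization problem for nearest neighbor graphs. \emph{Theoret.\ Comput.\ Sci.}, 169:23--37, 1996.

\bibitem{FL}
Z.~F\"uredi and P.~A. Loeb. On the best constant for the Besicovitch covering theorem. \emph{Proc.\ Amer.\ Math.\ Soc.}, 121:1063--1073, 1994.

\bibitem{HP}
S.~Har-Peled. A simple proof of the existence of a planar separator. arXiv:1105.0103, 2011.

\bibitem{HKNO}
A.~Hassidim, J.~A. Kelner, H.~N. Nguyen, and K.~Onak. Local graph partitions for approximation and testing. In \emph{Proc.\ FOCS}, 2009.

\bibitem{HS}
M.~R. Hestenes and E.~Stiefel. Methods of conjugate gradients for solving linear systems. \emph{J.\ Res.\ Nat.\ Bur.\ Standards}, 49:409--436, 1952.

\bibitem{LS}
Y.~T. Lee and A.~Sidford. Efficient inverse maintenance and faster algorithms for linear programming. In \emph{Proc.\ FOCS}, 2015.

\bibitem{MTTV}
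G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J.\ ACM}, 44:1--29, 1997.

\bibitem{MS}
C.~Monma and S.~Suri. Transitions in geometric minimum spanning trees. \emph{Discrete Comput.\ Geom.}, 8:265--293, 1992.

\bibitem{Renegar}
J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I--III. \emph{J.\ Symbolic Comput.}, 13:255--352, 1992.

\bibitem{SSX}
T.~Schibler, S.~Suri, and J.~Xue. Embedding graphs as Euclidean $k$NN-graphs. arXiv:2504.06503, 2025.

\bibitem{SW}
W.~D. Smith and N.~C. Wormald. Geometric separator theorems and applications. In \emph{Proc.\ FOCS}, 1998.

\bibitem{TY}
R.~E. Tarjan and M.~Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. \emph{SIAM J.\ Comput.}, 13:566--579, 1984.

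\bibitem{Tarski}
A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 2nd edition, 1951.

\bibitem{Tutte}
W.~T. Tutte. How to draw a graph. \emph{Proc.\ London Math.\ Soc.}, 13:743--767, 1963.

\end{thebibliography}

\end{document}
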